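# Finiteness for the J-equation without semistability, and in families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu proved that a J-semistable pair of Kähler classes has finitely many null subvarieties, with a uniform gap for all other subvarieties. We prove a finiteness theorem, with an explicit gap, for every pair of Kähler classes. In particular, only finitely many semistable subvarieties lie in no subvariety of larger slope. We also prove a version for families. It shows that J-semistability and J-stability are Zariski open, and that the number of null subvarieties, their volumes and the gap are uniform over the semistable fibres.

## 1. Introduction

Let $M$ be a compact Kähler manifold with Kähler forms $\omega\in\alpha$ and $\chi\in\beta$. Fix $\tau>0$ such that $\beta-\tau\alpha$ is nef. A *subvariety* is a closed irreducible analytic subset of positive dimension. For a subvariety $V$ of dimension $p$, put
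$$
\mu(V)=p\,\frac{\beta\alpha^{p-1}\cdot V}{\alpha^p\cdot V},\qquad J_s(V)=(s\alpha^p-p\beta\alpha^{p-1})\cdot V .
$$
For an analytic set $\Sigma$, let $\mu_{\max}(\Sigma)<\infty$ be the supremum of $\mu$ over its subvarieties, or $0$ if there are none.

A subvariety $V$ is *semistable* if $\mu_{\max}(V)=\mu(V)$. In that case a subvariety $W\subsetneq V$ with $\mu(W)=\mu(V)$ is *null*, and $V$ is *stable* if it has no null subvariety. On a smooth variety, stability is equivalent to solvability of the J-equation [C, DaP, So].

We also use the minimal slope of Datar–Mete–Song [DMS]. A *model* of $V$ consists of a modification $\pi:Y\to V$, with $Y$ a compact Kähler manifold, and a nef class $L$ with $L^p>0$ such that $\pi^*\alpha-L$ is the class of an effective $\mathbb R$-divisor. Omitting pullbacks, set
$$
\mu(L)=p\,\frac{\beta L^{p-1}}{L^p},\qquad \zeta(V)=\inf_{\text{models}}\mu(L)\le\mu(V).
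$$

### Previous results

Khalid–Sjöström Dyrefelt [KS] proved finiteness of destabilizing subvarieties on surfaces, and finiteness results in higher dimension under additional positivity hypotheses. Sivaram–Sjöström Dyrefelt [SS] treated optimally destabilizing curves and divisors. The strongest finiteness theorem I know of is the following.

**Theorem (Liu [L1]).** *Let $X$ be a semistable compact Kähler manifold of slope $c$. Then $X$ has finitely many null subvarieties. There is $\delta>0$ such that $J_c(V)\ge\delta\,\beta^{\dim V}\cdot V$ for every other proper subvariety.*

The constant $\delta$ is not explicit. For unstable pairs, [L1] obtains finiteness of the optimal destabilizers only, by shifting $\beta$ until the pair is semistable. The descriptions of null loci in [FM, FLZZ] also assume semistability.

For smooth $X$, Fu [F] proved that $\zeta(X)=\mu(X)$ characterizes semistability. Liu [L2] solved the J-equation weakly at the slope $\zeta(X)$ and constructed a singular strict subsolution with a non-explicit margin. That subsolution implies a qualitative form of Theorem A(a) below for smooth $Z$. In polarized algebraic families, Hattori [H, §2] studied the passage of J-semistability to very general fibres.

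### New results

Let $X\subseteq M$ be a subvariety of dimension $n$. It may be singular, and **no stability is assumed**.

**Theorem A.** *Let $0<\delta<\tau^n/\mu_{\max}(X)^{n-1}$.*

*(a) Every subvariety $Z\subseteq X$ has a proper analytic subset $E_Z$ such that*
$$
\zeta(V)\le\zeta(Z)-(\dim Z-\dim V)\,\delta
$$
*for all subvarieties $V\subseteq Z$ with $V\not\subseteq E_Z$.*

*(b) Call $V\subseteq X$ $\delta$-maximal if $\zeta(V)>\zeta(W)-\delta$ for all subvarieties $W$ with $V\subsetneq W\subseteq X$. There are only finitely many $\delta$-maximal subvarieties.*

**Corollary B.**

1. *Only finitely many subvarieties of $X$ are semistable and lie in no subvariety of $X$ of larger slope $\mu$.*
2. *As $(\alpha,\beta)$ ranges over a compact set of pairs of Kähler classes, only finitely many subvarieties occur in (1) in total.*
3. *For each $s$, the union of the subvarieties of $X$ with $\zeta\ge s$ is analytic. These unions form a finite filtration of $X$.*
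4. *If $X$ is semistable of slope $c$ and $0<\delta<\tau^n/c^{n-1}$, then all but finitely many subvarieties $V\subseteq X$ satisfy*
$$
J_c(V)\ge\delta\,(p/c)^p\,\beta^p\cdot V,\qquad p=\dim V .
$$

When $X$ is semistable, the subvarieties in (1) are exactly $X$ and its null subvarieties. So (1) removes the hypothesis from Liu's finiteness statement. Part (4) implies his whole theorem, with an explicit constant outside a finite set. Section 7 shows that neither condition in (1) can be dropped.

Now let $f:M\to S$ be a holomorphic map to a compact Kähler manifold. Let $\mathcal X\subseteq M$ be an analytic set, and put $X_t=\mathcal X\cap f^{-1}(t)$. Call a subvariety *vertical* if it lies in some $X_t$.

**Theorem C.** *There are $\delta>0$ and a collection $\mathcal W$ of vertical subvarieties such that:*

*(a) The members of $\mathcal W$ lie in finitely many homology classes of $M$. The number of members in $X_t$ is bounded independently of $t$.*

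*(b) Every vertical $V\notin\mathcal W$ lies in some $W\in\mathcal W$ with $\zeta(V)\le\mu(W)-\delta$.*

*Moreover, $t\mapsto\mu_{\max}(X_t)$ takes finitely many values, and its superlevel sets are analytic.*

**Corollary D.** *Suppose that the fibres over $S^\circ\subseteq S$ are irreducible, of constant positive dimension and of constant slope $c$. Then the semistable locus and the stable locus are Zariski open in $S^\circ$. Over the semistable locus, the number and the volumes of the null subvarieties are bounded, and the constant in Liu's theorem can be chosen independently of $t$.*

### Method

The main new estimate is Proposition 3. It replaces mass concentration by a computation with a plurisubharmonic envelope, in the spirit of the envelope proof of a Morse inequality in [WN]. Its gain is an explicit ratio of intersection numbers. It is therefore uniform over all resolutions, and it survives the adiabatic limit needed for families.

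Lemma 1 adapts the Bergman regularization of [D] and [L2]. Lemma 2 is a variant of Lamari's duality [La]; a version for the full trace is in [L2]. The gluing in Lemma 6 follows [DP], and the induction on subvarieties follows [KS, L1]. The proofs are included. Neither [L1] nor the solvability of the J-equation is used.

## 2. Preliminaries

Write $dd^c=i\partial\bar\partial$ and identify real $(1,1)$-forms with Hermitian forms. For $H>0$ and $b\ge0$, let $P_p(H;b)$ be the sum of the $p$ largest eigenvalues of $b$ relative to $H$. When $b>0$,
$$
P_p(H;b)=\max\sum_{j=1}^p|\ell_j|_H^2,\tag{1}
$$
where the maximum is over $b$-orthonormal covectors $\ell_1,\dots,\ell_p$. We use the following elementary facts.

- $P_p$ is convex, nonincreasing and homogeneous of degree $-1$ in $H$. It is nondecreasing and homogeneous of degree $1$ in $b$.
- If $P_p(H;b)\le\sigma$, then $\sigma H\ge b$, and the trace of $b$ relative to $H$ on every $p$-plane is at most $\sigma$.
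- Regularized maxima of potentials preserve the inequality $P_p\le\sigma$, because the resulting form dominates a convex combination of the given forms.

We write $\max_\varepsilon$ for the regularized maximum. It ignores any argument that is at least $2\varepsilon$ below another.

A closed positive $(1,1)$-current has *analytic singularities* if its local potentials are $\kappa\log\sum|f_j|^2+O(1)$ and are smooth off their poles. Here $\kappa>0$ and the $f_j$ generate a nonzero coherent ideal.

Every model of a $p$-dimensional subvariety $V$ satisfies
$$
\beta^jL^{p-j}\ge\tau^jL^p\quad(0\le j\le p),\qquad\text{and hence}\qquad\zeta(V)\ge p\tau.\tag{2}
$$
Indeed, $\alpha-L$ is effective and $\alpha,L$ are nef, so $L^p\le\alpha^p\cdot V\le\tau^{-p}\beta^p\cdot V$. Now apply the Khovanskii–Teissier inequality $\beta^jL^{p-j}\ge(\beta^p\cdot V)^{j/p}(L^p)^{1-j/p}$.

## 3. Currents with small partial trace

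In this section $Y$ is a connected compact Kähler manifold of dimension $m$, with Kähler forms $a\in A$ and $b\in B$. Fix $1\le p\le m$ and $\sigma>0$. At $y\in Y$, consider the closed convex set
$$
\mathcal K_y=\{H>0:P_p(H;b_y)\le\sigma\}.
$$
Let $\mathcal C$ be the weak closure, among real $(1,1)$-currents, of the smooth forms with values in $\mathcal K$. These forms need not be closed. The set $\mathcal C$ is convex and consists of positive currents.

**Lemma 1.** *Suppose $\mathcal C$ contains a closed current in $A$. Then for every $\sigma'>\sigma$, the class $A$ contains a positive current $T$ with analytic singularities that is a Kähler form with $P_p(T;b)\le\sigma'$ off its poles.*

*Proof.* **Step 1: a local inequality, due to Liu [L2].** Let $u$ be smooth and strictly psh near the closure of a ball $U\subset\mathbb C^m$. Let $K$ be the diagonal Bergman kernel of $L^2(U,e^{-u})$. Fix $z\in U$, let $e_z$ be the reproducing kernel at $z$ normalized to have norm one, and put $G=dd^c\log K(z)$. Recall that
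$$
G(\xi,\xi)=K(z)^{-1}\sup\{|\partial_\xi F(z)|^2:F\text{ holomorphic},\ F(z)=0,\ \|F\|=1\}.
$$
For a covector $\ell$, testing with $F(w)=\ell(w-z)e_z(w)$ gives $G>0$ and $|\ell|_G^2\le\|F\|^2$.

The function $g(w)=\overline{\ell(w-z)}\,e_z(w)$ has the same norm as $F$. By the reproducing property it is orthogonal to all holomorphic $L^2$ functions. So it is the minimal solution of $\bar\partial g=e_z\bar\ell$, and Hörmander's estimate gives
$$
|\ell|_G^2\le\|g\|^2\le\int_U|\ell|^2_{dd^cu}\,|e_z|^2e^{-u}.
$$
Since $|e_z|^2e^{-u}$ has mass one, (1) yields, for every constant form $b_0>0$,
$$
P_p(dd^c\log K;b_0)\le\sup_UP_p(dd^cu;b_0).\tag{3}
$$

**Step 2: local approximations.** Let $a+dd^c\varphi\in\mathcal C$ and $\eta>0$. Choose finitely many coordinate balls $U_i''\Subset U_i'\Subset U_i$ with the $U_i''$ covering $Y$. Take them so small that, near $\overline{U_i}$, we have $a=dd^cg_i$ and $b_i\le b\le(1+\eta)b_i$ for a constant form $b_i$.

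Put $u_i=g_i+\varphi$. By convexity and the definition of $\mathcal C$, its mollifications $u_{i,r}\downarrow u_i$ satisfy $P_p(dd^cu_{i,r};b_i)\le\sigma$.

Let $K_{i,k}$ be the diagonal Bergman kernel of $L^2(U_i,e^{-ku_i})$. The kernels for $ku_{i,r}$ decrease to $K_{i,k}$, by Montel's theorem and monotone convergence. The convergence is locally smooth, because the off-diagonal kernels form a normal family. By (3), the function $\varphi_{i,k}=k^{-1}\log K_{i,k}-g_i$ satisfies, off its poles,
$$
P_p(a+dd^c\varphi_{i,k};b)\le(1+\eta)\sigma.\tag{4}
$$
By [D], locally $\varphi_{i,k}=k^{-1}\log\sum|f_j|^2+O(1)$. Here the $f_j$ generate the coherent ideal of germs $F$ with $|F|^2e^{-k\varphi}$ locally integrable.

**Step 3: gluing.** We claim that, off the poles,
$$
|\varphi_{i,k}-\varphi_{j,k}|\le C/k\quad\text{on }\overline{U_i'}\cap\overline{U_j'},\tag{5}
$$
with $C$ independent of $k$. Around a point $z$ of this set, take a ball $N\subset U_i\cap U_j$ of fixed radius. Cut off a holomorphic function on $N$, and correct it by Hörmander's estimate on $U_i$ with weight $ku_i+2m\log|w-z|+|w|^2$. This preserves the value at $z$ and increases the norm by at most a factor independent of $k$ and $z$. So the kernels of $U_i$ and $N$ at $z$ are uniformly comparable. The same holds for $U_j$.

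On $N$ we have $u_i-u_j=2\operatorname{Re}h$ with $h$ holomorphic. Multiplication by $e^{kh}$ identifies the two weighted spaces on $N$, up to the Jacobian of the coordinate change. This proves (5).

Choose smooth functions $\vartheta_i$ equal to $0$ on $U_i''$ and to $-1$ near $\partial U_i'$. Take $\varepsilon$ small, and then $k$ with $C/k<\varepsilon/4$. By (5),
$$
v(y)=\max\nolimits_{\varepsilon/4}\{\varphi_{i,k}(y)+\varepsilon\vartheta_i(y):y\in U_i'\}
$$
is smooth off the poles and has the same singularities as the $\varphi_{i,k}$. The forms in (4) are at least $b/((1+\eta)\sigma)$, so the terms $\varepsilon\,dd^c\vartheta_i$ change the bound (4) by a factor $1+O(\varepsilon)$. Choosing first $\eta$ and then $\varepsilon$ small, the current $T=a+dd^cv$ works. ∎

**Lemma 2.** *If $\mathcal C$ contains no closed current in $A$, there is $\psi\in C^\infty(Y)$ with $(a+dd^c\psi)(y)\notin\mathcal K_y$ for every $y$.*

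*Proof.* Let $\mathcal E$ be the weakly closed space of exact real $(1,1)$-currents. The convex set $\mathcal C+\mathcal E$ is weakly closed. Indeed, if a net $T_\nu+R_\nu$ converges, then the masses $\int T_\nu\wedge b^{m-1}$ converge, so a subnet of $(T_\nu)$ converges in $\mathcal C$.

By hypothesis $a\notin\mathcal C+\mathcal E$. Hahn–Banach gives a smooth real $(m-1,m-1)$-form $\Omega$ that annihilates $\mathcal E$ and satisfies
$$
\int\Omega\wedge a<\inf_{T\in\mathcal C}\int\Omega\wedge T.
$$
Thus $dd^c\Omega=0$. Also $\Omega\ge0$, because $\mathcal C$ is stable under adding semipositive forms. Adding a small multiple of $b^{m-1}$, we may assume $\Omega>0$.

Put $h(y)=\inf_{H\in\mathcal K_y}\Omega\wedge H/b^m$. In a local $b$-unitary frame, $\mathcal K_y$ is a fixed set and $h$ is a finite concave function of $\Omega>0$. So $h$ is continuous. Patching local almost-minimizers by a partition of unity gives $\int\Omega\wedge a<\int h\,b^m$. Choose a smooth $h_0<h$ with $\int h_0b^m=\int\Omega\wedge a$.

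The elliptic operator $\psi\mapsto\Omega\wedge dd^c\psi/b^m$ has index zero, and its kernel consists of the constants. Since $dd^c\Omega=0$, its image is exactly the space of functions of mean zero. So we can solve
$$
\Omega\wedge(a+dd^c\psi)=h_0b^m<h\,b^m .
$$
This $\psi$ has the required property. ∎

**Proposition 3.** *Let $s\ge\sigma$, and suppose $sA-B$ is Kähler. Assume*
$$
\sigma A^m>m\,BA^{m-1}-(m-p)\,s^{-p}B^{p+1}A^{m-p-1},\tag{6}
$$
*where the last term is $0$ if $p=m$. Then $A$ contains a positive current $T$ with analytic singularities that is a Kähler form with $P_p(T;b)\le\sigma$ off its poles.*

*Proof.* The hypotheses persist when $\sigma$ is slightly decreased. By Lemmas 1 and 2, it therefore suffices to show that (6) excludes a function $\psi$ as in Lemma 2.

Given such a $\psi$, put $\theta=a-b/s$ and
$$
w=\sup\{u\in\operatorname{PSH}(Y,\theta):u\le\psi\}.
$$
The envelope of a smooth function in a Kähler class is $C^{1,1}$ [To, CZ]. It satisfies $(\theta+dd^cw)^m=0$ on $\{w<\psi\}$ [BT]. Hence $H=a+dd^cw\ge b/s$ has bounded coefficients, and its pointwise wedge products compute intersection numbers.

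Let $x_1\ge\dots\ge x_m>0$ be the eigenvalues of $b$ relative to $H$. Then $x_1\le s$. Almost everywhere on $\{w<\psi\}$ the form $H-b/s$ is degenerate, so $x_1=s\ge\sigma$. Almost everywhere on $\{w=\psi\}$ the Hessians of $w$ and $\psi$ agree, so $H\notin\mathcal K_y$. In both cases,
$$
x_1+\dots+x_p\ge\sigma.\tag{7}
$$

Suppose $p<m$. Group the monomials of the elementary symmetric function $e_{p+1}(x)$ by their largest index. This gives
$$
e_{p+1}(x)\le s^p\sum_{j>p}\binom{j-1}{p}x_j\le\frac{s^p}{m-p}\binom m{p+1}\sum_{j>p}x_j.\tag{8}
$$
The second step is Chebyshev's sum inequality: the binomial coefficients increase with $j$, while the $x_j$ decrease.

We have $e_j(x)H^m=\binom mj\,b^j\wedge H^{m-j}$. Integrating (7) and (8) against $H^m$ gives
$$
m\,BA^{m-1}=\int_Y\Big(\sum_jx_j\Big)H^m\ge\sigma A^m+(m-p)\,s^{-p}B^{p+1}A^{m-p-1}.
$$
This contradicts (6). For $p=m$, use (7) alone. ∎

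## 4. Proof of Theorem A

Let $Z\subseteq M$ be a subvariety of dimension $m$. A *$(p,\sigma)$-barrier* on $Z$ consists of:

- a modification $\pi:Y\to Z$ with $Y$ a compact Kähler manifold;
- an effective $\mathbb R$-divisor $D$ on $Y$;
- a positive current $T\in\pi^*\alpha-[D]$ with analytic singularities, which off its poles is a Kähler form with $P_p(T;\pi^*\chi)\le\sigma$.

**Lemma 4.** *Let $(Y,L)$ be a model of $Z$, and let $\sigma>0$.*

*(i) If $\sigma>\mu(L)$, then $Z$ has an $(m,\sigma)$-barrier.*

*(ii) Let $1\le p<m$ and $s\ge\mu(L)$, with $sL-\beta$ nef. Then $Z$ has a $(p,\sigma)$-barrier whenever*
$$
\sigma>\mu(L)-(m-p)\,s^{-p}\,\frac{\beta^{p+1}L^{m-p-1}}{L^m}.
$$

*Proof.* A nef class of positive volume contains a Kähler current [DP]. So after further blow-ups, $L=K+[D_1]$ with $K$ Kähler and $D_1$ effective. Choose a Kähler form $\kappa\in K$ and put
$$
A=(1-\varepsilon)L+\varepsilon K,\qquad b=\pi^*\chi+\varepsilon^2\kappa,\qquad B=[b].
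$$
Then $A$ and $B$ are Kähler, $\pi^*\alpha-A$ is effective, and $b\ge\pi^*\chi$. So a current given by Proposition 3 is a barrier.

For (i), take $\varepsilon$ small and apply Proposition 3 with $p=m$ and $s$ large.

For (ii), the subtracted term is positive by (2), so we may decrease $\sigma$ to arrange $\sigma\le s$. Put $s_\varepsilon=s/(1-\varepsilon)$. For small $\varepsilon$, the class
$$
s_\varepsilon A-B=(sL-\beta)+(s_\varepsilon\varepsilon-\varepsilon^2)K
$$
is Kähler, and (6) holds with $s_\varepsilon$ by continuity. ∎

**Lemma 5.** *Given a $(p,\sigma)$-barrier on $Z$, there is a proper analytic set $E\subset Z$, containing $Z_{\rm sing}$, such that:*

*(i) Every $p$-dimensional subvariety $V\subseteq Z$ with $V\not\subseteq E$ has a model $L$ with $\mu(L)\le\sigma$ and $\sigma L-\beta$ nef.*

*(ii) For every analytic set $E'$ with $E\subseteq E'\subsetneq Z$ and every $\sigma'>\sigma$, there is $v\in C^\infty(Z\setminus E')$ tending to $-\infty$ along $E'$, with $\omega+dd^cv>0$ and $P_p(\omega+dd^cv;\chi)\le\sigma'$ on $Z\setminus E'$.*

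*Proof.* Let $E$ contain the images of $\operatorname{Supp}D$ and of the poles of $T$, and the set over which $\pi$ is not an isomorphism.

(i) Let $g:Y'\to Y$ be a Kähler resolution of the strict transform of $V$ that principalizes the ideal of $T$. Then $g^*T=R+[D']$, where $D'$ is effective and $R\ge0$ has bounded local potentials.

On a dense Zariski open set, $R$ is a Kähler form with $\operatorname{tr}_R\chi\le\sigma$, and hence $\sigma R\ge\chi$. Bounded psh functions extend across analytic sets, so $\sigma R-\chi\ge0$ on $Y'$. Positive currents with bounded potentials have nef classes [D]. Thus $L=[R]$ and $\sigma L-\beta$ are nef.

Bedford–Taylor products put no mass on proper analytic sets. Integrating over the Zariski open set gives $L^p>0$ and $p\beta L^{p-1}\le\sigma L^p$. Finally, $\alpha-L=[D'+g^*D]$ is effective.

(ii) Write $T+[D]=\pi^*\omega+dd^cv_0$. The function $v_0$ is bounded above and is smooth over $Z\setminus E$. Choose a quasi-psh function $\rho$ on $M$ with logarithmic poles along $E'$ and smooth elsewhere [DP, Lemma 2.1]. On $Z\setminus E'$ we have $dd^c\rho\ge-C\chi\ge-C\sigma T$. So $v=v_0+\varepsilon\rho$ works for small $\varepsilon>0$. ∎

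*Proof of Theorem A.* (a) Let $m=\dim Z$. By (2), $m\tau\le\zeta(Z)\le\mu_{\max}(X)$. Hence for $1\le p<m$,
$$
\delta<\tau^{p+1}/\zeta(Z)^p\le\tau,\qquad\sigma_p:=\zeta(Z)-(m-p)\delta>0.
$$
Choose $s>\zeta(Z)$ so close to $\zeta(Z)$ that
$$
\sigma_p>s-(m-p)\,\tau^{p+1}s^{-p}\qquad(1\le p<m).
$$
Lemma 4(i) gives an $(m,s)$-barrier on $Z$. Lemma 5(i), applied to $V=Z$, then gives a model $L$ with $\mu(L)\le s$ and $sL-\beta$ nef. By (2) and Lemma 4(ii), $Z$ has a $(p,\sigma_p)$-barrier for every $p<m$. Let $E_Z$ be the union of the corresponding sets $E$. Lemma 5(i) gives (a).

(b) Form a family $\mathcal F$ of subvarieties as follows. Start with $X$. Whenever $Z$ is included, include the positive-dimensional irreducible components of $E_Z$. Dimensions decrease at each step, so $\mathcal F$ is finite.

If $V\notin\mathcal F$, choose a minimal $Z\in\mathcal F$ containing $V$. Then $V\subsetneq Z$ and $V\not\subseteq E_Z$. By (a), $V$ is not $\delta$-maximal. ∎

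## 5. From minimal slopes to intersection numbers

**Lemma 6.** *Let $\Sigma\subseteq M$ be analytic, and let $s>0$ satisfy $s>\zeta(W)$ for every subvariety $W\subseteq\Sigma$. Then there is a smooth function $u$ on a neighbourhood of $\Sigma$ in $M$ with*
$$
\omega+dd^cu>0,\qquad\operatorname{tr}_{\omega+dd^cu}\chi<s.\tag{9}
$$

*Proof.* We use Noetherian induction. If $\Sigma$ is finite, take $u=C|z|^2$ near each point.

Otherwise, let $Z$ be a positive-dimensional component of $\Sigma$ and $\Sigma'$ the union of the other components. Lemmas 4(i) and 5(ii) give a proper analytic set $E\subset Z$ containing $Z_{\rm sing}\cup(Z\cap\Sigma')$. They also give $v\in C^\infty(Z\setminus E)$ that tends to $-\infty$ along $E$ and satisfies (9) on the manifold $Z\setminus E$. Put $F=E\cup\Sigma'$. By induction, there is $u_0$ satisfying (9) on a neighbourhood $U$ of $F$.

Next we extend $v$. By a partition of unity, choose a smooth $q\ge0$ near $Z\setminus E$ that vanishes on $Z\setminus E$ and has positive complex Hessian in the normal directions. Add $\lambda q$ to any smooth extension of $v$. Along $Z\setminus E$, as $\lambda\to\infty$, the resulting form becomes positive and the ambient trace of $\chi$ decreases to the trace on $TZ$, locally uniformly. Taking for $\lambda$ a sufficiently large smooth function, we obtain an extension $\tilde v$ satisfying (9) near $Z\setminus E=\Sigma\setminus F$.

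Choose an open set $U_1$ with $F\subset U_1\Subset U$. Choose $C$ with $u_0-C<\tilde v-3$ on $\Sigma\cap\partial U_1$. Since $v\to-\infty$ along $E$, there is an open $U_0$ with $F\subset U_0\Subset U_1$ and $\tilde v<u_0-C-3$ on $\Sigma\cap\partial U_0$. Set
$$
u=\begin{cases}u_0-C&\text{on }U_0,\\ \max_1(u_0-C,\tilde v)&\text{on }U_1\setminus U_0,\\ \tilde v&\text{off }U_1.\end{cases}
$$
On a small neighbourhood of $\Sigma$, this function is smooth and satisfies (9). ∎

**Proposition 7.** *(i) Every analytic set $\Sigma$ of positive dimension satisfies $\mu_{\max}(\Sigma)=\sup_{W\subseteq\Sigma}\zeta(W)$.*

*(ii) If $V$ is a subvariety of dimension $p$ and $s\ge\mu_{\max}(V)$, then*
$$
J_s(V)\ge(s-\zeta(V))\,\big(p/\zeta(V)\big)^p\,\beta^p\cdot V.\tag{10}
$$
*In particular, $\zeta(V)=\mu(V)$ when $V$ is semistable.*

For smooth $V$, the last assertion is due to Fu [F].

*Proof.* (i) If $s>\sup\zeta(W)$, restrict the form from Lemma 6 to a subvariety $W\subseteq\Sigma$ and integrate. This gives $\mu(W)<s$. The reverse inequality follows from $\zeta\le\mu$.

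(ii) By continuity we may assume $s>\mu_{\max}(V)$. Take $u$ from Lemma 6 with $\Sigma=V$, and let $\zeta(V)<\sigma<s$. Lemmas 4(i) and 5(ii) give $v$ on some $V\setminus E$, tending to $-\infty$ along $E$, with $\operatorname{tr}_{\omega+dd^cv}\chi\le\sigma$.

Put $H_k=\omega+dd^c\max_1(v,u-k)$ on $V$. Its potential equals $u-k$ near $E\supseteq V_{\rm sing}$. So Stokes' theorem gives
$$
J_s(V)=\int_V(s-\operatorname{tr}_{H_k}\chi)\,H_k^p.
$$
The integrand is nonnegative. On $\{v>u-k+2\}$ the trace is at most $\sigma$, so $H_k^p\ge(p/\sigma)^p\chi^p$ there by the AM–GM inequality. These sets exhaust $V\setminus E$. Let $k\to\infty$ and then $\sigma\downarrow\zeta(V)$ to obtain (10).

If $V$ is semistable, take $s=\mu(V)$. Then $J_s(V)=0$, which forces $\zeta(V)\ge\mu(V)$. ∎

*Proof of Corollary B.* Fix $\delta$ as in Theorem A.

(1) Such a $V$ satisfies $\zeta(V)=\mu(V)\ge\mu(W)\ge\zeta(W)$ whenever $V\subseteq W\subseteq X$. So it is $\delta$-maximal.

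(2) Let $\lambda>1$. Every pair $(\alpha',\beta')$ near $(\alpha,\beta)$ has representatives with $\lambda^{-1}\omega\le\omega'\le\lambda\omega$ and $\lambda^{-1}\chi\le\chi'\le\lambda\chi$. A barrier $(T,D)$ of level $\sigma$ for $(\omega,\chi)$ gives the barrier
$$
\big(\lambda^{-1}T+\pi^*(\omega'-\lambda^{-1}\omega),\ \lambda^{-1}D\big)
$$
of level $\lambda^2\sigma$ for $(\omega',\chi')$. By Lemmas 4(i) and 5(i) and symmetry, $\lambda^{-2}\zeta\le\zeta'\le\lambda^2\zeta$.

Since $\zeta$ is bounded, $|\zeta'-\zeta|<\delta/2$ on all subvarieties of $X$ when $\lambda$ is close to $1$. Every $V$ occurring in (1) for such a pair $(\alpha',\beta')$ is then $\delta$-maximal for $(\alpha,\beta)$. Conclude by compactness.

(3) A subvariety that is not $\delta$-maximal lies in a larger subvariety with larger $\zeta$. So the union in question is the union of the $\delta$-maximal subvarieties with $\zeta\ge s$.

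(4) If $V$ is not $\delta$-maximal, then $\zeta(V)\le c-\delta$. Apply (10) with $s=c$. ∎

## 6. Families

*Proof of Theorem C.* **Step 1: general fibres of a subvariety.** Let $Z\subseteq\mathcal X$ be a subvariety. Put $m=\dim Z$, $e=\dim f(Z)$ and $d=d_Z=m-e$. Let $\pi:Y\to Z$ be a Kähler resolution and $h=f\circ\pi$.

There is a proper analytic set $\Delta\subset f(Z)$, containing the singular locus, over whose complement $h$ is a proper submersion. Choose a proper analytic set $E_0\subset Z$ that contains $Z\cap f^{-1}(\Delta)$ and over whose complement $\pi$ is an isomorphism.

If $d=0$, every vertical subvariety of $Z$ lies in $E_0$. In this case put $E_Z=E_0$ and $\mathcal W_Z=\varnothing$.

Suppose $d>0$. The manifold $Y\setminus h^{-1}(\Delta)$ is connected. By Ehresmann's theorem, the connected components $F$ of its fibres all have the same homology class, and each fibre has the same number of them. Let $\mathcal W_Z$ consist of the images $\pi(F)$ not contained in $E_0$. Each is bimeromorphic to $F$. So they have a common homology class and a common slope $\mu_Z$.

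**Step 2: the adiabatic limit.** Let $\gamma$ be a Kähler class on $S$. For $r\ge0$ put $\alpha_r=\alpha+rf^*\gamma$. Then $L_r=\pi^*\alpha_r$ is a model of $Z$ for the Kähler pair $(\alpha_r,\beta)$.

We have $h^*\gamma^{e+1}=0$. Integration along the fibres gives a constant $C>0$ such that
$$
\beta^jL_r^{m-j}=C\binom{m-j}{e}(\beta^j\alpha^{d-j}\cdot F)\,r^e+O(r^{e-1})\qquad(0\le j\le d).
$$
Since $m\binom{m-1}e=d\binom me$, it follows that $\mu(L_r)\to\mu_Z$ as $r\to\infty$. For $1\le p<d$, the ratio $\beta^{p+1}L_r^{m-p-1}/L_r^m$ has a **positive** limit.

Fix $s>\mu_Z$ with $s\alpha-\beta$ nef. Then $sL_r-\beta$ is nef for all $r\ge0$. By Lemma 4(ii), there are $\delta_Z\in(0,\mu_Z)$ and a large $r$ such that $Z$ has a $(p,\mu_Z-\delta_Z)$-barrier for $(\alpha_r,\beta)$, for every $1\le p<d$. Let $E_Z$ be the union of $E_0$ and the corresponding sets from Lemma 5.

Let $V\subseteq Z$ be vertical, with $V\not\subseteq E_Z$. Its strict transform lies in one component $F$, so $V\subseteq W$ for some $W\in\mathcal W_Z$. The classes $\alpha_r$ and $\alpha$ have the same pullback to any resolution of $V$, so they define the same $\zeta(V)$. Lemma 5(i) gives
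$$
V=W\qquad\text{or}\qquad\zeta(V)\le\mu(W)-\delta_Z.\tag{11}
$$

**Step 3: induction.** Form a finite family $\mathcal F$ as in the proof of Theorem A(b), starting from the positive-dimensional components of $\mathcal X$ and using these sets $E_Z$. Put $\mathcal W=\bigcup_{Z\in\mathcal F}\mathcal W_Z$, and choose $\delta>0$ below every $\delta_Z$.

Part (a) follows from Step 1. For (b), apply (11) to a minimal $Z\in\mathcal F$ containing $V$.

**Step 4: specialization.** We claim that

$(*)$ *if $d_Z>0$ and $t\in f(Z)$, then $X_t$ contains a subvariety of dimension $d_Z$ and slope at least $\mu_Z$.*

Choose points of $Z\setminus E_0$ converging to a point over $t$, and members of $\mathcal W_Z$ through them. These members have equal volume. By Bishop's compactness theorem, a subsequence converges to an effective cycle in the same homology class, supported in $X_t$. The number $\mu_Z$ is a weighted average of the slopes of its components. This proves $(*)$.

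By (b), every subvariety $V\subseteq X_t$ satisfies $\zeta(V)\le\mu(W)$ for some $W\in\mathcal W$ contained in $X_t$. Together with Proposition 7(i) and $(*)$, this gives
$$
\mu_{\max}(X_t)=\max\{\mu_Z:Z\in\mathcal F,\ d_Z>0,\ t\in f(Z)\},\tag{12}
$$
with $\max\varnothing=0$. The family $\mathcal F$ is finite, and each $f(Z)$ is analytic by Remmert's theorem. The last assertion of the theorem follows. ∎

*Proof of Corollary D.* By (12), the semistable locus is obtained from $S^\circ$ by removing the finitely many sets $f(Z)$ with $\mu_Z>c$.

Let $X_t$ be semistable, and let $V\subseteq X_t$ have dimension $p$. If $V\notin\mathcal W$, then $\zeta(V)\le c-\delta$. By (10),
$$
J_c(V)\ge\delta\,(p/c)^p\,\beta^p\cdot V.
$$
Thus all null subvarieties belong to $\mathcal W$, which bounds their number and volumes. On $\mathcal W$ the ratio $J_c(V)/(\beta^p\cdot V)$ takes finitely many values. This gives a gap independent of $t$.

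Finally, let $d$ be the dimension of the fibres over $S^\circ$. By the preceding paragraph and $(*)$, a semistable fibre $X_t$ fails to be stable exactly when $t\in f(Z)$ for some $Z\in\mathcal F$ with $0<d_Z<d$ and $\mu_Z=c$. So the stable locus is Zariski open too. ∎

## 7. Both conditions in Corollary B(1) are needed

The following example is modelled on counterexamples for projections of convex bodies; see [FGM].

Let $X$ be the blow-up of the vertex of the quadric cone over $\mathbb P^1\times\mathbb P^1$. Let $H$ be the pullback of the hyperplane class, and $F_1,F_2$ the pullbacks of the two rulings. The exceptional divisor is $E=H-F_1-F_2$, and
$$
H^3=2,\qquad H^2F_i=HF_1F_2=1,\qquad F_i^2=0.
$$
Take the Kähler classes $\alpha=H+\varepsilon(F_1+F_2)$ and $\beta=F_1+\varepsilon\alpha$. For every surface $G$ in the pencil $|F_2|$, as $\varepsilon\to0$,
$$
\mu(X)\to\tfrac32,\qquad\mu(G)\to2,\qquad\mu(E\cap G)=\varepsilon^{-1}+\varepsilon.
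$$

For small $\varepsilon$, the surfaces $G$ destabilize $X$, cover $X$, and lie in no subvariety of larger slope. So semistability of the subvariety cannot be dropped. The curves $E\cap G$ form an infinite family of semistable destabilizers, so maximality cannot be dropped either. The surfaces $G$ also show that Theorem A is false with $\mu$ in place of $\zeta$.
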